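\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\dd}{{\, \rm d}}
\newcommand{\lmin}{\lambda_{\rm min}}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Asymmetric Brascamp-Lieb\\
Covariance Estimates for Log-concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Cordero-Erausquin and Lieb bounded the covariance of two
functions, under a log-concave measure on $\R^n$, by Hessian-weighted
$L^q$ and $L^p$ norms of their gradients. Their argument rests on an
$L^p$ estimate for the gradient of the solution of an elliptic equation.
We give a short, self-contained proof of the full theorem, with the sharp
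constant, that involves no differential equation. H\"older's inequality
on a segment bounds the product of the increments of the two functions.
On the line, one integration by parts turns this into the covariance
estimate. Cutting by hyperplanes, in the manner of Payne and Weinberger,
then carries the estimate from each dimension to the next.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification
number: 26D10}}
\leftline{\footnotesize{\qquad Key Words: log-concavity, covariance,
Brascamp-Lieb inequality, bisection}}

\section{Introduction}

Let $\dd\mu=e^{-f(x)}\dd x$ be a probability measure on $\R^n$, where $f$
is of class $C^2$ and its Hessian matrix $H(x)$ is positive definite at
each point. Write $\lmin(x)$ for the smallest eigenvalue of $H(x)$, and
$\Vert\cdot\Vert_p$ for the norm of $L^p(\mu)$. The covariance of $g$ and
$h$ under a probability measure $\nu$ is
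\begin{equation}\label{cov}
\begin{split}
\cov_\nu(g,h)&:=\int gh\dd\nu-\int g\dd\nu\int h\dd\nu\\
&\phantom{:}=\frac12\iint[g(y)-g(x)]\,[h(y)-h(x)]\dd\nu(x)\dd\nu(y)\ .
\end{split}
\end{equation}

The variance inequality of Brascamp and Lieb \cite{BL}, combined with the
Cauchy-Schwarz inequality, gives
$$|\cov_\mu(g,h)|\le\Vert H^{-1/2}\nabla g\Vert_2\,
\Vert H^{-1/2}\nabla h\Vert_2\ .$$
For $n=1$, Menz and Otto \cite{MO} found the asymmetric bound
$$|\cov_\mu(g,h)|\le\Vert g'\Vert_1\,\Vert h'/f''\Vert_\infty\ .$$
These are end points of the following family of inequalities, which is the
main result of Carlen, Cordero-Erausquin and Lieb
\cite[Theorem 1.1]{CCL}.

\begin{thm}[Asymmetric Brascamp-Lieb inequality]\label{main}
Let $2\le p\le\infty$ and $1/p+1/q=1$. If $g,h\in L^2(\mu)$ are locally
Lipschitz, then
\begin{equation}\label{ABL}
|\cov_\mu(g,h)|\le\big\Vert H^{-1/p}\nabla g\big\Vert_q\,
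\big\Vert\lmin^{(2-p)/p}H^{-1/p}\nabla h\big\Vert_p\ .
\end{equation}
No constant smaller than $1$ can be put in front of the right side.
\end{thm}

For $p=\infty$ the right side means
$\Vert\nabla g\Vert_1\Vert\lmin^{-1}\nabla h\Vert_\infty$.

The proof in \cite{CCL} centers $h$, solves $Lu=h$ for
$L=\Delta-\nabla f\cdot\nabla$, and integrates a Bochner formula for
$L|\nabla u|^p$. It calls for a regularization of $f$ to produce a
spectral gap, the semigroup $e^{tL}$, enough smoothness and decay of $u$
to justify $\int L|\nabla u|^p\dd\mu=0$, and approximation by compactly
supported functions in weighted Sobolev norms. The later treatments of
such estimates on $\R^n$ that we know of also go through a diffusion
operator. Arnaudon, Bonnefont and Joulin \cite{ABJ} use Feynman-Kac
semigroups, Nguyen \cite{N} adapts the Bochner argument to convex
measures, and Arras and Houdr\'e \cite{AH} work with Dirichlet forms.

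Our purpose is to prove Theorem~\ref{main} without any of this machinery.
We obtain it from the next statement, which mentions no exponent, no
Hessian, and no derivative of $g$ or $h$. A \emph{convex body} is a
compact convex set with non-empty interior.

\begin{thm}[Increments and covariance]\label{two}
Let $f\in C^1(\R^n)$, and let $g$, $h$ and $A\ge0$ be continuous on
$\R^n$. Suppose that
\begin{equation}\label{seg}
[g(y)-g(x)]\,[h(y)-h(x)]\le
\theta\cdot[\nabla f(y)-\nabla f(x)]\int_0^rA(x+s\theta)\dd s
\end{equation}
whenever $y=x+r\theta$, with $r>0$ and $|\theta|=1$. Let $\phi$ be a
real-valued convex function on an open convex set $\Omega$, let
$K\subset\Omega$ be a convex body, and let $\nu$ be the probability
measure on $K$ with density proportional to $e^{-f-\phi}$. Then
\begin{equation}\label{concl}
\cov_\nu(g,h)\le\int A\dd\nu\ .
\end{equation}
\end{thm}

Only $\phi=0$ is needed for Theorem~\ref{main}. The function $\phi$ is
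there so that Theorem~\ref{two} can be proved by induction on $n$.

\begin{remark}[Sources of the method]
The closest earlier argument is the second one in \cite[Section 3]{CCL}.
It treats $p=\infty$ by means of \eqref{cov}, the monotonicity of
$\nabla f$ and an integration by parts, and gives the constant $1$ for
$n=1$ but $n2^n$ for $n>1$. Our case $n=1$ is modeled on it. Jensen's
inequality is applied to the powers of $H$ in \cite{CCL} as well.

Cutting a convex body while preserving the mean of a function is due to
Payne and Weinberger \cite{PW}. The idea was developed into the
localization method in \cite{GM,LS,KLS}; see \cite{KV} for a survey, and
\cite{MS} for its use with uniformly log-concave measures. Placing the
cuts along a countable dense family is a device from \cite{LS}. We quote
no result from these papers. Since we remove one dimension at a time, even
the Brunn-Minkowski inequality is not needed: as in the planar case of
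\cite{PW}, concavity of the length of parallel chords is enough. The
contribution of this note is the observation that all of \eqref{ABL}, with
its matrix weights, comes down to \eqref{seg}, a condition that survives
these operations.
\end{remark}

Section 2 deduces Theorem~\ref{main} from Theorem~\ref{two}, and Section 3
proves Theorem~\ref{two}. Section 4, which is not needed for the proofs,
comments on the scope of the argument.

\section{Bounds along Segments}

\noindent{\bf Proof of Theorem~\ref{main}:}
Suppose first that $p<\infty$ and that $g$ and $h$ are $C^1$. Introduce
the continuous functions
$$a=|H^{-1/p}\nabla g|\ ,\qquad b=\lmin^{(2-p)/p}|H^{-1/p}\nabla h|\ .$$
Fix a unit vector $\theta$, and put $k=\theta\cdot H\theta$. Since
$t\mapsto t^{2/p}$ is concave, Jensen's inequality in an eigenbasis of $H$
gives $|H^{1/p}\theta|^2\le k^{2/p}$. Hence
$|\theta\cdot\xi|\le k^{1/p}|H^{-1/p}\xi|$ for every vector $\xi$. Also
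$k^{1/p}=k^{1/q}k^{(2-p)/p}\le k^{1/q}\lmin^{(2-p)/p}$, because
$k\ge\lmin$ and $p\ge2$. Therefore
\begin{equation}\label{dir}
|\theta\cdot\nabla g|\le a\,k^{1/p}\qquad{\rm and}\qquad
|\theta\cdot\nabla h|\le b\,k^{1/q}\ .
\end{equation}
Integrate these bounds along the segment from $x$ to $y=x+r\theta$. By the
inequalities of H\"older and Young, with all integrals taken over that
segment,
\begin{align*}
|g(y)-g(x)|\,|h(y)-h(x)|
&\le\Big(\int a^q\Big)^{1/q}\Big(\int k\Big)^{1/p}
\Big(\int b^p\Big)^{1/p}\Big(\int k\Big)^{1/q}\\
&\le\Big(\int k\Big)\int\Big(\frac{a^q}{q}+\frac{b^p}{p}\Big)\ .
\end{align*}
As $\int k=\theta\cdot[\nabla f(y)-\nabla f(x)]$, this proves \eqref{seg}
with $A=a^q/q+b^p/p$.

Let $\nu$ be $\mu$ conditioned on a closed ball $B$. Theorem~\ref{two},
applied to $\pm tg$ and $h/t$ with $t>0$, yields
$$|\cov_\nu(g,h)|\le\frac{t^q}{q}\int a^q\dd\nu
+\frac{t^{-p}}{p}\int b^p\dd\nu\ .$$
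Taking the infimum over $t$, we find
\begin{equation}\label{ball}
|\cov_\nu(g,h)|\le\Vert a\Vert_{L^q(\nu)}\Vert b\Vert_{L^p(\nu)}\ .
\end{equation}

On $B$, both $H$ and $H^{-1}$ are bounded, so the remaining limits are
easy. If $g$ and $h$ are only locally Lipschitz, their mollifications
converge uniformly on $B$, with gradients converging boundedly and almost
everywhere. Thus \eqref{ball} holds for them too, by dominated
convergence. As $p\to\infty$, the weights $H^{-1/p}$ and
$\lmin^{(2-p)/p}$ tend uniformly on $B$ to the identity and to
$\lmin^{-1}$. Since
$\Vert b\Vert_{L^p(\nu)}\le\Vert b\Vert_{L^\infty(\nu)}$, we get
\eqref{ball} for $p=\infty$. Finally, the right side of \eqref{ball} is at
most $\mu(B)^{-1}\Vert a\Vert_q\Vert b\Vert_p$, and its left side tends to
$|\cov_\mu(g,h)|$ as $B$ increases to $\R^n$, because $g,h\in L^2(\mu)$.
This proves \eqref{ABL}. (If one factor on the right of \eqref{ABL}
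vanishes, then $g$ or $h$ is constant, and the covariance is zero.)

For the standard Gaussian measure and $g=h=x_1$, both sides of \eqref{ABL}
equal $1$, so the constant cannot be lowered. \qed

\section{Bounds on Convex Bodies}

\noindent{\bf Proof of Theorem~\ref{two}:}
For a compactly supported probability measure $\sigma$, put
$$D(\sigma)=\cov_\sigma(g,h)-\int A\dd\sigma\ .$$
We show by induction on $n$ that $D(\nu)\le0$.

\medskip
\noindent{\it The line.}
Let $K=[\alpha,\beta]$ and $\dd\nu=e^{-V}\dd x$, where
$V=f+\phi+{\rm const}$ is Lipschitz on $K$. Let $G$ be the primitive of
$A$ with $\int G\dd\nu=0$. It is non-decreasing, so
$G(\alpha)\le0\le G(\beta)$. Since $\phi'$ is also non-decreasing,
\eqref{seg} gives
$$[g(y)-g(x)]\,[h(y)-h(x)]\le[G(y)-G(x)]\,[V'(y)-V'(x)]$$
for almost all $x,y\in K$. By \eqref{cov} and an integration by parts,
$$\cov_\nu(g,h)\le\cov_\nu(G,V')=\int_\alpha^\beta GV'e^{-V}\dd x
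=\int A\dd\nu-\Big[Ge^{-V}\Big]_\alpha^\beta\le\int A\dd\nu\ .$$

\medskip
\noindent{\it Cutting.}
Now let $n\ge2$, let $z$ be an interior point of $K$, and let
$m=\int h\dd\nu$. The function
$$\theta\mapsto\int_{\{(x-z)\cdot\theta>0\}}(h-m)\dd\nu$$
is continuous and odd on the unit sphere, which is connected, so it has a
zero. Thus some hyperplane through $z$ cuts $K$ into two convex bodies on
each of which $h$ has mean $m$. If $\nu_+$ and $\nu_-$ are the two
conditioned measures, then
$$D(\sigma)=\int[g(h-m)-A]\dd\sigma\qquad
{\rm for}\quad\sigma=\nu,\ \nu_+,\ \nu_-\ .$$
Hence $D(\nu)$ is an average of $D(\nu_+)$ and $D(\nu_-)$, and one of
these is at least $D(\nu)$.

Take a dense sequence $z_1,z_2,\dots$ in $\R^n$, and put $K_0=K$. If $z_j$
is interior to $K_{j-1}$, cut $K_{j-1}$ through $z_j$ in this way and let
$K_j$ be a part with the larger value of $D$. Otherwise let $K_j=K_{j-1}$.
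With $\nu_j$ denoting $\nu$ conditioned on $K_j$, we have
\begin{equation}\label{mono}
D(\nu)\le D(\nu_j)\qquad\mbox{for all }j\ .
\end{equation}
No $z_j$ is interior to the convex set $\bigcap_iK_i$. This set therefore
has empty interior, and lies in an affine hyperplane $E$. Let $P$ be the
orthogonal projection onto $E$. Since the $K_j$ are compact and
decreasing,
\begin{equation}\label{thin}
\max_{x\in K_j}|x-Px|\to0\ .
\end{equation}
In particular, for large $j$, both $K_j$ and $PK_j$ lie in a fixed compact
subset of $\Omega$. On that subset $\rho=e^{-f-\phi}$ is uniformly
continuous and bounded away from zero.

\medskip
\noindent{\it Projecting.}
For $y\in PK_j$, let $\ell_j(y)$ be the length of the chord
$K_j\cap P^{-1}(y)$. The body $K_j$ is the region between a convex and a
concave graph over $PK_j$. So $\ell_j$ is concave, and it is positive on
the interior $\Omega_j$ of $PK_j$ in $E$. Let $\sigma_j$ be the
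probability measure on $\Omega_j$ with density proportional to
$$\ell_j\,\rho=e^{-f-(\phi-\log\ell_j)}\ .$$
The function $\phi-\log\ell_j$ is convex on $\Omega_j$. Moreover, the
restrictions of $f,g,h,A$ to $E\cong\R^{n-1}$ satisfy \eqref{seg}, because
that condition involves only their values on segments. By the inductive
hypothesis, $D\le0$ for $\sigma_j$ conditioned on any convex body in
$\Omega_j$. Letting such bodies increase to $\Omega_j$, we obtain
$D(\sigma_j)\le0$.

It remains to compare $\sigma_j$ with $\nu_j$. Let
$\langle\cdot\rangle_j$ denote the Lebesgue average over $K_j$. For any
continuous $\psi$, Fubini's theorem gives
$$\int\psi\dd\sigma_j=\frac{\langle(\psi\rho)\circ P\rangle_j}
{\langle\rho\circ P\rangle_j}\ ,\qquad{\rm while}\qquad
\int\psi\dd\nu_j=\frac{\langle\psi\rho\rangle_j}{\langle\rho\rangle_j}\ .$$
By \eqref{thin} and uniform continuity, the numerators differ by $o(1)$,
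and so do the denominators. All four are bounded, and the denominators
stay away from zero, so the two ratios differ by $o(1)$. Taking
$\psi=g$, $h$, $gh$ and $A$, and using \eqref{mono}, we conclude that
$$D(\nu)\le D(\nu_j)=D(\sigma_j)+o(1)\le o(1)\ .$$
Hence $D(\nu)\le0$. \qed

\section{Examples and Remarks on the Method}

{\bf (1.) Why one cuts before integrating:} Let $\mu$ be the standard
Gaussian measure, $g=h=x_1$ and $A=1$. The right side of \eqref{seg} is
then $|x-y|^2$. Inserting \eqref{seg} directly into \eqref{cov} bounds the
covariance by $n$, whereas its value is $1$. By cutting first, we apply
\eqref{cov} only on lines, and this loss is avoided.

\medskip

{\bf (2.) The weights can be improved, and the norm changed:} The
particular form of $a$ and $b$, and the restriction $p\ge2$, served only
to obtain \eqref{dir}. Furthermore, the right side of \eqref{seg} is
unchanged when $(\theta,r)$ is replaced by $(c\theta,r/c)$ with $c>0$, so
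$\theta$ may be normalized in any norm $N$. Section 2 therefore proves
$|\cov_\mu(g,h)|\le\Vert a\Vert_q\Vert b\Vert_p$ for all $1<p\le\infty$,
with
$$a=\max_{N(\theta)=1}\frac{|\theta\cdot\nabla g|}
{(\theta\cdot H\theta)^{1/p}}\ ,\qquad
b=\max_{N(\theta)=1}\frac{|\theta\cdot\nabla h|}
{(\theta\cdot H\theta)^{1/q}}\ .$$
For the Euclidean norm, this form can also be extracted from the
computation in \cite{CCL}, by taking $\theta=\nabla u/|\nabla u|$. It can
be much smaller than \eqref{ABL}. For instance, let $p=\infty$, $h=x_2$
and $H={\rm diag}(\varepsilon,1)$ with $0<\varepsilon\le1/2$. Then
$b=1/\big(2\sqrt{\varepsilon(1-\varepsilon)}\,\big)$, while the
corresponding factor in \eqref{ABL} is $1/\varepsilon$.

\medskip

{\bf (3.) Other settings:} Because Theorem~\ref{two} allows any $K$ and
$\phi$, inequality \eqref{ball} remains true when $\mu$ is multiplied by
$e^{-\phi}$ and conditioned on a convex body, with no smoothness of $\phi$
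or of the boundary. On the other hand, hyperplane cuts use the affine
structure of $\R^n$, so our argument does not give the Riemannian analog
of Theorem~\ref{main} noted in a remark of \cite{CCL}.

\end{document}
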